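\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\link}{\operatorname{link}}
\newcommand{\Star}{\operatorname{star}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}
\title{Simplicial complexes with large multiplicities can avoid all spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We bound the Tur\'an number of spheres from below without assuming that there are only exponentially many triangulated spheres. For the $3$-sphere we prove the conjectured lower bound $\Omega(n^{26/7})$, and in higher dimensions we show that the Tur\'an exponent is exponentially close to the trivial one.
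\end{abstract}
\maketitle

\section{Introduction}

Fix a field $k$. Let $\Delta$ be a pure simplicial complex whose vertices lie in $[n]=\{1,\ldots,n\}$, and put $d=\dim\Delta+1$. We write $f_i(\Delta)$ for the number of $i$-dimensional faces. The number $e(\Delta)=f_{d-1}(\Delta)$ of facets is the \textit{multiplicity} of the Stanley--Reisner ring $k[\Delta]$. The complex is \textit{balanced} if its vertices can be colored with $d$ colors so that every facet has all the colors. It is a \textit{homology manifold} if, for each nonempty face $G$, the complex $\link_\Delta G$ has the homology over $k$ of a sphere of dimension $d-1-\#G$. It is a \textit{homology sphere} if this also holds for $G=\emptyset$. Triangulations of closed manifolds and of spheres are examples. A \textit{$3$-manifold} always means a connected simplicial complex triangulating a closed $3$-manifold. We refer to \cite{St} for background.

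The \textit{Tur\'an number} $\ex(n,S^{d-1})$ is the largest multiplicity of a $(d-1)$-dimensional complex with at most $n$ vertices and no subcomplex homeomorphic to $S^{d-1}$. Put
\[
 \lambda(d)=d-\limsup_{n\to\infty}\log_n \ex(n,S^{d-1}).
\]
Brown, Erd\H{o}s and S\'os \cite{BES} proved that $\ex(n,S^2)=\Theta(n^{5/2})$. Linial asked what happens for other spaces; see \cite{KPTZ, LNY}. For $d\ge4$, Newman and Pavelka \cite{NP} proved that $\lambda(d)\ge 2^{2-d}$, and that
\begin{equation}\label{NPbound}
 \ex(n,S^{d-1})=\Omega\bigl(n^{d-d/(2^d-2)}\bigr)
\end{equation}
\textit{provided that} the number of triangulated $(d-1)$-spheres is at most exponential in the number of facets. They conjectured that \eqref{NPbound} is the true order. Their hypothesis is a question of Gromov \cite{Gr}, which to our knowledge is open even for $S^3$. Without it, the best bound known to us is $\lambda(d)\le1/2$, obtained from \cite{BES} by taking joins. That bound does not even show that $\lambda(d)$ tends to $0$.

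Our two main results need no hypothesis.

\par\vspace{2mm}\noindent
{\bf Theorem \ref{Main1}.}
Let $d\ge5$ and $m=\lceil d/2\rceil$. Then $\ex(n,S^{d-1})=\Omega\bigl(n^{d-m/(2^m-2)}\bigr)$.

\par\vspace{2mm}\noindent
{\bf Theorem \ref{Main2}.}
There are $3$-dimensional complexes with at most $n$ vertices and $\Omega(n^{26/7})$ facets that contain no $3$-manifold. In particular, \eqref{NPbound} holds for $d=4$.

\par\vspace{2mm}
The first theorem and the upper bound of \cite{NP} settle the rate of decay:
\[
 \lambda(d)=2^{-\Theta(d)}.
\]
For $d\ge5$ we fall short of the full bound \eqref{NPbound}, and we do not prove the upper bound conjectured in \cite{NP} for any $d\ge4$.

The case $d=3$ shows where the difficulty lies. A $2$-sphere with $e$ facets has $e/2+2$ vertices. By Tutte's census \cite{Tu}, there are therefore at most $C^en^{e/2+2}$ such spheres with vertices in $[n]$. Choose each triangle with probability $n^{-1/2}/(2C)$. On average at most $n^2$ spheres appear, and deleting one triangle from each leaves $\Omega(n^{5/2})$ triangles.

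To replace the census we use links and stars, in a way that resembles the proof of Terai and Yoshida \cite[Theorem 3.4]{TY}. They show that a minimal homology cycle has many facets by splitting off the star of a vertex and passing to a link of small multiplicity. In our setting, every sphere has a link of half its dimension with bounded multiplicity, and induction on links shows that this link has many facets per vertex. This gives Theorem \ref{Main1}. Assembling a $3$-manifold one star at a time shows that each non-local gluing forces additional facets. This leads to the following count, from which Theorem \ref{Main2} follows.

\par\vspace{2mm}\noindent
{\bf Theorem \ref{Key}.}
There is a constant $C$ such that at most $C^e n^{(2e+24)/7}$ balanced $3$-manifolds with vertices in $[n]$ have exactly $e$ facets.

\par\vspace{2mm}
The closest earlier count is that of Chapuy and Perarnau \cite{CP}: there are $2^{\Theta(e)}e^{e/6}$ colored, not necessarily simplicial, triangulations of $3$-manifolds with $e$ tetrahedra. Since $e$ can be of order $n^2$, it does not suffice here.

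In Section 4 we apply the same method to find the threshold for spanning $3$-spheres in a random complex. Section 5 collects examples that show the limits of our lemmas.

\section{Complexes $\Delta$ with $e(\Delta)=\Omega(n^{d-m/(2^m-2)})$}

We use the following standard facts. In a homology manifold, the link of a nonempty face is a homology sphere. A homology sphere of dimension at most $2$ is a sphere. Any two facets of a connected homology manifold are joined by a chain of facets in which consecutive members share a face of codimension one. The $h$-vector of a homology $(d-1)$-sphere satisfies $h_i=h_{d-i}\ge0$. For $m\ge2$ we put $\rho_m=(2^m-2)/m$.

This section is devoted to the next theorem.

\begin{thm}\label{Main1}
Let $d\ge5$ and $m=\lceil d/2\rceil$. There are $(d-1)$-dimensional complexes with at most $n$ vertices and $\Omega(n^{d-1/\rho_m})$ facets that contain no homology $(d-1)$-sphere. With $m=\lfloor d/2\rfloor$ instead, one can avoid all $(d-1)$-dimensional homology manifolds.
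\end{thm}

We first find a small link. The averaging argument is the one that Nikulin \cite{Ni} used for simple polytopes.

\begin{lemma}\label{Small}
Let $\Sigma$ be a homology $(d-1)$-sphere and $m=\lceil d/2\rceil$. Then some face $G$ with $\#G=d-m$ satisfies $e(\link_\Sigma G)\le2\binom dm$.
\end{lemma}

\begin{proof}
Since $d-m=\lfloor d/2\rfloor$, $h_i=h_{d-i}\ge0$ and $\sum_i h_i=e(\Sigma)$, we have
\[
 f_{d-m-1}(\Sigma)=\sum_{i=0}^{d-m}\binom{d-i}{m}h_i\ge\sum_{i=0}^{d-m}h_i\ge\frac{e(\Sigma)}2.
\]
The sum of $e(\link_\Sigma G)$ over these faces $G$ equals $\binom dm e(\Sigma)$. The assertion follows by averaging.
\end{proof}

Next we assemble a complex from links. Let $\Sigma$ be a connected balanced homology manifold with $m\ge4$ colors, and let $T$ be a set of three colors. Let $\Sigma_T$ consist of the faces whose colors lie in $T$, and put
\[
 g_T=f_1(\Sigma_T)-3f_0(\Sigma_T)+6.
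\]
Let $G_1,\ldots,G_r$ be the faces whose color set is the complement of $T$. Their links $L_1,\ldots,L_r$ are $2$-spheres with union $\Sigma_T$. Two facets sharing a face of codimension one contain the same $G_j$ or the same triangle of $\Sigma_T$. Hence we may number the links so that each $L_j$ with $j\ge2$ shares a triangle with an earlier one. Let $J_j$ be the graph formed by those vertices and edges of $L_j$ that lie in $L_1\cup\cdots\cup L_{j-1}$. We write $\kappa$ for the number of connected components.

\begin{lemma}\label{Assemble}
We have $g_T\ge3\sum_{j=2}^r(\kappa(J_j)-1)\ge0$.
\end{lemma}

\begin{proof}
Each $L_j$ satisfies $f_1-3f_0=-6$. Thus adding $L_j$ to the earlier links increases $f_1-3f_0$ by $3f_0(J_j)-f_1(J_j)-6$. Every component of $J_j$ is a simple planar graph, so it satisfies $3f_0-f_1\ge3$. A component that contains a triangle satisfies $3f_0-f_1\ge6$, and there is at least one such component. So the increase is at least $3(\kappa(J_j)-1)$.
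\end{proof}

The following inequality is part of the balanced lower bound theorem \cite{GKN, KN}. We include the usual reduction to links, which is short.

\begin{prop}\label{LBT}
Let $\Sigma$ be a balanced homology $(m-1)$-sphere with $v$ vertices, where $m\ge2$. Then $e(\Sigma)\ge\rho_m(v-m)+2$.
\end{prop}

\begin{proof}
Equality holds for $m=2,3$. Let $m\ge4$. Summing $g_T\ge0$ over all $T$ gives
\[
 (m-2)f_1(\Sigma)\ge3\binom{m-1}2v-6\binom m3,
\]
that is, $2f_1(\Sigma)-(m-1)v\ge2(m-1)(v-m)$. By induction applied to the links of the vertices,
\begin{align*}
 m\,e(\Sigma)=\sum_x e(\link_\Sigma\{x\})
 &\ge\rho_{m-1}\bigl(2f_1(\Sigma)-(m-1)v\bigr)+2v\\
 &\ge(2^m-4)(v-m)+2v=(2^m-2)(v-m)+2m. \qedhere
\end{align*}
\end{proof}

As in \cite{NP}, we work with a random balanced complex. Fix $d$ disjoint subsets of $[n]$ of size $\lfloor n/d\rfloor$. Let $X_d(n,p)$ be spanned by the $d$-sets that meet all of them, each chosen independently with probability $p$.

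\begin{proof}[Proof of Theorem \ref{Main1}]
Put $p=n^{-1/\rho_m}$. Call a subcomplex of $X_d(n,p)$ \textit{bad} if it is the join of a simplex on $d-m$ vertices with a homology $(m-1)$-sphere $\Sigma$ such that $e(\Sigma)\le2\binom dm$. Such a $\Sigma$ is balanced, and the number of its possible isomorphism types depends only on $d$.

Fix a type with $v$ vertices and $e$ facets. By Proposition \ref{LBT}, the expected number of bad subcomplexes of this type is at most
\[
 n^{d-m+v}p^e=n^dp^2\cdot n^{v-m}p^{e-2}\le n^dp^2.
\]
The expected number of facets is $\lfloor n/d\rfloor^dp$, and $p\to0$. Delete one facet from each bad subcomplex. For some outcome, the remaining facets span a complex $\Delta$ with $e(\Delta)=\Omega(n^dp)$ and no bad subcomplex.

If $m=\lceil d/2\rceil$, then every homology $(d-1)$-sphere in $\Delta$ would contain a bad subcomplex by Lemma \ref{Small}. If $m=\lfloor d/2\rfloor=\lceil(d-1)/2\rceil$, the same holds for every $(d-1)$-dimensional homology manifold: apply the lemma to the link of one vertex.
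\end{proof}

\section{Complexes $\Delta$ with $e(\Delta)=\Omega(n^{26/7})$}

From now on $C_0,C_1,\ldots$ are absolute constants. Our aim in this section is the following.

\begin{thm}\label{Main2}
There are $3$-dimensional complexes with at most $n$ vertices and $\Omega(n^{26/7})$ facets that contain no $3$-manifold.
\end{thm}

Lemma \ref{Small} is too weak in this dimension, so we count manifolds instead.

\begin{thm}\label{Key}
There is a constant $C$ such that at most $C^e n^{(2e+24)/7}$ balanced $3$-manifolds with vertices in $[n]$ have exactly $e$ facets.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Main2} from Theorem \ref{Key}]
Put $p=n^{-2/7}/(2C)$. The expected number of $3$-manifolds in $X_4(n,p)$ is at most $\sum_{e\ge1}2^{-e}n^{24/7}=n^{24/7}$. The expected number of facets is $\Omega(n^{26/7})$. Delete one facet from each $3$-manifold.
\end{proof}

Let $\Sigma$ be a $3$-manifold, not necessarily balanced, with $v$ vertices and $e$ facets. Put $L_x=\link_\Sigma\{x\}$, which is a $2$-sphere. Since $f_2(\Sigma)=2e$ and $\chi(\Sigma)=0$, we have
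\begin{equation}\label{Euler}
 f_1(\Sigma)=e+v.
\end{equation}
In particular $e\le n^2$ when the vertices lie in $[n]$.

Starting with a set $E$ of edges, repeatedly add the third edge of any $2$-face of $\Sigma$ two of whose edges are present. The edges so obtained are \textit{generated} by $E$. This operation does not change the components of the graph. Hence a set that generates all edges contains a spanning tree, and
\[
 s(\Sigma)=\min\{\#E: E\text{ generates all edges of }\Sigma\}-v+1
\]
is nonnegative. The next lemma shows that only $s(\Sigma)$ gluings are expensive to describe. Recording planar links first and gluing them afterwards is also the approach of \cite{CP}.

\begin{lemma}\label{Code}
At most $C_1^en^ve^s$ $3$-manifolds $\Sigma$ with vertices in $[n]$ have $v$ vertices, $e$ facets and $s(\Sigma)=s$.
\end{lemma}

\begin{proof}
By \cite{Tu}, there are at most $C_0^t$ isomorphism types of $2$-spheres with $t$ triangles. Fix a model of each type. A \textit{mark} of a model is a triangle together with an ordering of its vertices. Number the marks of each model once and for all.

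Given $\Sigma$, choose an isomorphism $\phi_x$ from $L_x$ to its model $M_x$ for each vertex $x$. These models have $4e$ triangles and $24e$ marks in total. Choose a set $E$ of $v-1+s$ edges that generates all edges, and a rooted spanning tree in $E$. For each edge $xy\in E$, choose a facet $\{x,y,a,b\}$, and \textit{pair} the mark $\phi_x(y,a,b)$ of $M_x$ with the mark $\phi_y(x,a,b)$ of $M_y$. No mark is used twice, because its first entry determines the edge. List the vertices as $x_1,\ldots,x_v$ in breadth-first order, where the children of $x$ are ordered by the numbers of their marks in $M_x$. Now record:
\begin{enumerate}
\item the list $x_1,\ldots,x_v$;
\item the list of models $M_{x_1},\ldots,M_{x_v}$;
\item for each mark, whether it is unused, leads to the parent, leads to a child, or belongs to an edge outside the tree;
\item the pairing of the $2s$ marks of the last kind.
\end{enumerate}
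These items can be chosen in at most $n^v$, $(2C_0)^{4e}$, $4^{24e}$ and $(24e)^s$ ways, respectively. Since $2s\le24e$, the product is at most $C_1^en^ve^s$.

It remains to recover $\Sigma$ from the record. Call an edge $xy$ \textit{located} if we know the pair $\phi_x(y,a,b)$, $\phi_y(x,a,b)$ for some facet $\{x,y,a,b\}$.

\par\vspace{1mm}\noindent
{\bf Claim 1.} Every edge in $E$ is located.
\par\vspace{1mm}
Order the marks that lead to children first by the position of their vertex in the list, and then by their numbers. The $j$-th of them is paired with the mark of $M_{x_{j+1}}$ that leads to the parent. The other pairs are given by (4).

\par\vspace{1mm}\noindent
{\bf Claim 2.} If $xy$ and $xz$ are located and $\{x,y,z\}\in\Sigma$, then $yz$ can be located.
\par\vspace{1mm}
The link of $\phi_x(y)$ in $M_x$ and the link of $\phi_y(x)$ in $M_y$ are both copies of the cycle $\link_\Sigma\{x,y\}$. An isomorphism of cycles is determined by its value on one oriented edge. So we know the pair of marks for \textit{every} facet containing $xy$, and likewise for $xz$. The known vertices $\phi_x(y)$ and $\phi_x(z)$ are adjacent in $M_x$. Take a triangle $\phi_x(\{y,z,a\})$ containing them. From it we find $\phi_y(x,z,a)$ and $\phi_z(x,y,a)$. Reordering these marks locates $yz$.

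\par\vspace{1mm}
Since $E$ generates all edges, every edge is eventually located. Then all the maps $\phi_x$ are known, and they determine $\Sigma$.
\end{proof}

We need two bounds on $s(\Sigma)$. The first is used when $e$ is small compared with $n^2$.

\begin{lemma}\label{First}
If $\Sigma$ is balanced, then $s(\Sigma)\le(2e-7v+24)/12$.
\end{lemma}

\begin{proof}
By \eqref{Euler}, the four numbers $g_T$ sum to $2f_1(\Sigma)-9v+24=2e-7v+24$. Choose $T$ for which $g_T$ is smallest, and use the notation of Lemma \ref{Assemble}. Here $G_j=\{y_j\}$, where $y_1,\ldots,y_r$ are the vertices of the fourth color. Let $J_1$ be empty. Let $E$ consist, for each $j$, of one edge from $y_j$ to each component of $J_j$ and of all edges from $y_j$ to vertices of $L_j$ outside $J_j$.

We check by induction on $j$ that $E$ generates all edges of $\Star_\Sigma\{y_j\}$. The edges of $J_j$ are already generated. Moving along them, we obtain all edges from $y_j$ to $J_j$. Thus we have all edges at $y_j$, and these generate the edges of $L_j$. The stars cover $\Sigma$, so $E$ generates all edges. Finally,
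\[
 \#E=f_0(\Sigma_T)+\sum_{j=2}^r\kappa(J_j)=v-1+\sum_{j=2}^r(\kappa(J_j)-1).
\]
Lemma \ref{Assemble} now gives $s(\Sigma)\le g_T/3$.
\end{proof}

The second bound comes from a random ordering of the vertices, as in the work of Bagchi--Datta \cite{BD} and Murai--Novik \cite{MN}. Sharp forms of the next two lemmas can be found in \cite{BDSS, Mu}. The weaker forms that we need have direct proofs. We write $L_U$ for the subcomplex of $L$ induced on those vertices that belong to $U$.

\begin{lemma}\label{Comp}
Let $L$ be a $2$-sphere with $q$ vertices, and let $U$ contain each vertex independently with probability $u$. Then
\[
 \mathbf E\,\kappa(L_U)\le1+(q-4)\,u(1-u)^3(1+2u^2).
\]
\end{lemma}

\begin{proof}
This is clear for $q=4$. Let $q\ge5$, and take a vertex $w$ of degree $j\in\{3,4,5\}$ with link $Z$. The chords of the cycle $Z$ that are edges of $L$ do not cross. Hence some vertex $a$ of $Z$ lies on none of them. Replace the star of $w$ by the polygon $P$ with boundary $Z$, triangulated by the diagonals from $a$. This gives a $2$-sphere $L'$ with $q-1$ vertices.

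If $w\in U$, then $\kappa(L_U)\le\kappa(L'_U)$ unless $U$ misses $Z$, in which case $\kappa(L_U)=\kappa(L'_U)+1$. If $w\notin U$, then the graph of $L'_U$ arises from that of $L_U$ by adding diagonals. They merge no more components than they do when added to $Z_U$. So
\[
 \kappa(L_U)-\kappa(L'_U)\le\kappa(Z_U)-\kappa(P_U).
\]
Every component of $P_U$ is contractible, and so is every component of $Z_U$ unless $Z_U=Z$. Euler characteristics therefore give
\[
 \mathbf E\,\kappa(Z_U)=ju-ju^2+u^j,\qquad
 \mathbf E\,\kappa(P_U)=ju-(2j-3)u^2+(j-2)u^3.
\]
It follows that
\[
 \mathbf E\,\kappa(L_U)-\mathbf E\,\kappa(L'_U)
 \le u(1-u)^j+(1-u)\bigl((j-3)u^2-(j-2)u^3+u^j\bigr).
\]
The right side equals $u(1-u)^3$ for $j=3,4$, and $u(1-u)^3(1+2u^2)$ for $j=5$. Induction on $q$ finishes the proof.
\end{proof}

\begin{lemma}\label{Second}
Every $3$-manifold satisfies $s(\Sigma)\le\frac9{70}e+1$.
\end{lemma}

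\begin{proof}
Give the vertices independent uniform values $u_x\in[0,1]$, and put $U(x)=\{y:u_y<u_x\}$. Let $E$ contain, for each $x$, one edge from $x$ to each component of $(L_x)_{U(x)}$. If all edges inside $U(x)$ are generated, then so are all edges from $x$ to $U(x)$. By induction, $E$ generates all edges.

We have $\int_0^1u(1-u)^3(1+2u^2)\,du=\frac1{20}+\frac2{140}=\frac9{140}$. Condition on $u_x$ and apply Lemma \ref{Comp}. Together with \eqref{Euler}, this gives
\[
 \mathbf E\,\#E\le v+\frac9{140}\sum_x\bigl(f_0(L_x)-4\bigr)=v+\frac9{70}(e-v). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Key}]
For given $e$ there are $O(e^2)$ possible pairs $(v,s)$. By Lemma \ref{Code}, it suffices to show that $n^ve^s\le C_2^en^{(2e+24)/7}$ for each pair that occurs.

First suppose that $e\le n^{12/7}$. Lemma \ref{First} gives
\[
 n^ve^s\le n^{v+(2e-7v+24)/7}=n^{(2e+24)/7}.
\]
Next suppose that $e>n^{12/7}$. Then $n^v\le n^n\le C_3^e$. Since $e\le n^2$, Lemma \ref{Second} gives
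\[
 e^s\le e\cdot n^{9e/35}\le2^en^{2e/7}. \qedhere
\]
\end{proof}

Taking joins improves Theorem \ref{Main1} for $d=5,6$.

\begin{cor}\label{Join}
For every $d\ge4$ we have $\ex(n,S^{d-1})=\Omega(n^{d-2/7})$.
\end{cor}

\begin{proof}
Take a complex $\Gamma$ as in Theorem \ref{Main2} with at most $n/2$ vertices. Join it with $d-4$ disjoint sets, each of $\lfloor n/(2d)\rfloor$ isolated vertices. Suppose that the join contains a $(d-1)$-sphere $\Sigma$, and let $G$ be the part of a facet of $\Sigma$ outside $\Gamma$. Then $\link_\Sigma G$ is a homology $3$-sphere in $\Gamma$. Its vertex links are $2$-spheres, so it is a $3$-manifold. This is impossible.
\end{proof}

Our count relies on the planarity of vertex links, and we have no analogue of it in higher dimensions.

\begin{quest}
Let $d\ge5$. Is the number of balanced $(d-1)$-spheres with $e$ facets and vertices in $[n]$ at most $C(d)^en^{d+(e-2)/\rho_d}$? A positive answer would give \eqref{NPbound}.
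\end{quest}

\section{Spanning spheres}

Let $Y(n,p)$ be the random complex on $[n]$ with complete $2$-skeleton in which each $4$-set is a facet independently with probability $p$. A subcomplex is \textit{spanning} if it has all $n$ vertices. In the two-dimensional model, Luria and Tessler \cite{LT} found the sharp threshold for spanning $2$-spheres. In dimension three a first moment argument again meets Gromov's question, and Lemma \ref{Code} lets us avoid it.

\begin{prop}\label{Span}
There are constants $C,c>0$ with the following properties.
\begin{enumerate}
\item At most $C^en^{(e+10)/3}$ $3$-manifolds with vertices in $[n]$ have exactly $e$ facets.
\item If $p\le cn^{-1/3}$, then with probability tending to $1$ the complex $Y(n,p)$ contains no spanning $3$-manifold.
\item If $pn^{1/3}\to\infty$, then with probability tending to $1$ it contains a spanning $3$-sphere.
\end{enumerate}
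Thus the threshold for spanning $3$-spheres is $n^{-1/3}$.
\end{prop}

\begin{proof}
(1) We need a substitute for Lemma \ref{First}. A stronger inequality follows from \cite{Mu}, but the argument of Lemma \ref{Assemble} is enough.

\par\vspace{1mm}\noindent
{\bf Claim.} Every $3$-manifold satisfies $s(\Sigma)\le(e-3v+10)/4$.
\par\vspace{1mm}
Order the vertices so that each one after the first is adjacent to an earlier one, and add their stars in this order. Let $\Gamma$ be the graph of the union so far. We maintain a set $E$ that generates all edges of $\Gamma$ and satisfies
\begin{equation}\label{Inv}
 4\bigl(\#E-f_0(\Gamma)+1\bigr)\le f_1(\Gamma)-4f_0(\Gamma)+10.
\end{equation}
The graph of a star has $f_1-4f_0=-10$. So we may begin with the edges at the first vertex.

Let $x$ be the next vertex. It already belongs to $\Gamma$. Let $J$ be the intersection of $\Gamma$ with the graph of $L_x$, and let $b$ be the number of components of $J$ that are not joined to $x$ in $\Gamma$. Add to $E$ one edge from $x$ to each of these components, and all edges from $x$ to new vertices. Then all edges of the star of $x$ are generated, and the left side of \eqref{Inv} increases by $4b$. The right side increases by
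\[
 -6+\sum_K\bigl(4f_0(K)-f_1(K)-a_K\bigr).
\]
Here $K$ runs over the components of $J$, and $a_K\le f_0(K)$ is the number of edges of $\Gamma$ from $x$ to $K$. All summands are nonnegative, and those with $a_K=0$ are at least $4$. Some facet containing $x$ lies in an earlier star. Hence one component has $a_K>0$ and contains a triangle, and its summand is at least $6$. So \eqref{Inv} is preserved. At the end its right side is $e-3v+10$ by \eqref{Euler}, which proves the claim.

\par\vspace{1mm}
If $e\le n^{4/3}$, the claim gives $n^ve^s\le n^{(e+10)/3}$. Otherwise $n^v\le C_4^e$, and Lemma \ref{Second} gives $e^s\le2^en^{9e/35}\le2^en^{e/3}$. Now apply Lemma \ref{Code}.

(2) Put $c=1/(2C)$. A spanning $3$-manifold has at least $n/4$ facets. By (1), the expected number of them is at most $n^{10/3}\sum_{e\ge n/4}2^{-e}$, which tends to $0$.

(3) We use the following case of a theorem of Parczyk and Person \cite{PP}. Let $H$ be a $4$-uniform hypergraph on $n$ vertices with bounded degrees and a vertex of degree at least $2$. Suppose that any $v\ge5$ vertices span at most $3(v-2)$ edges. If $np^3\to\infty$, then the random $4$-uniform hypergraph contains a copy of $H$ with probability tending to $1$.

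Let $H$ consist of the facets of the boundary of the $4$-ball spanned by the sets $\{i,\ldots,i+4\}$ with $1\le i\le n-4$. This boundary is a spanning $3$-sphere with bounded degrees. Each vertex is the largest element of at most three facets, except that $n$ is the largest element of four. So any $v$ vertices span at most $3(v-3)+1$ facets, and the theorem applies.
\end{proof}

\section{Examples}

We begin by showing that Lemma \ref{Small} cannot produce a bounded link of larger dimension.

\begin{exam}\label{Cycles}
Let $m=\lceil d/2\rceil$, and let $\Sigma$ be the join of $\lfloor d/2\rfloor$ cycles of even length $\ell$, suspended once if $d$ is odd. Then $\Sigma$ is a balanced $(d-1)$-sphere. A face $G$ with $\#G<d-m=\lfloor d/2\rfloor$ misses one of the cycles. Hence $e(\link_\Sigma G)\ge\ell$, and $\ell$ is arbitrary.
\end{exam}

The stacked cross-polytopal spheres of \cite{GKN, KN} show that Proposition \ref{LBT} and the power of $n$ in Theorem \ref{Key} are optimal.

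\begin{exam}\label{Stacked}
Take a color-preserving connected sum of $t$ boundaries of $m$-dimensional cross-polytopes. It has $v=m(t+1)$ vertices and $e=(2^m-2)t+2$ facets, so $e=\rho_m(v-m)+2$. For $m=4$ we get $v=(2e+24)/7$. For fixed $t$ there are $\Omega(n^v)$ copies of this sphere with vertices in $[n]$.
\end{exam}

The same happens for Proposition \ref{Span}(1).

\begin{exam}
The sphere in the proof of Proposition \ref{Span}(3), taken on $v$ vertices, has $e=3v-10$ facets. For fixed $v$ it has $\Omega(n^{(e+10)/3})$ copies with vertices in $[n]$. Its vertex links include boundaries of tetrahedra, so it is not balanced. This is why Theorem \ref{Main2} uses $X_4(n,p)$ rather than $Y(n,p)$.
\end{exam}

\begin{remark}
The following table compares the bounds on $\lambda(d)$. The last row comes from Theorem \ref{Main1} and Corollary \ref{Join}, and it replaces the value $1/2$.
\[
\begin{array}{l|cccc}
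 d&4&6&10&20\\ \hline
 \text{lower bound of \cite{NP}}&1/4&1/16&1/256&2^{-18}\\
 \text{value conjectured in \cite{NP}}&2/7&3/31&5/511&10/524287\\
 \text{upper bound proved here}&2/7&2/7&1/6&5/511
\end{array}
\]
Long, Narayanan and Yap \cite{LNY} proved that for each $d$ there is one $\mu_d>0$ such that, for every fixed $(d-1)$-dimensional complex and all large $n$, any $n^{d-\mu_d}$ facets on $[n]$ contain a homeomorphic copy of it. Since $\mu_d\le\lambda(d)$, Theorem \ref{Main1} shows that every such universal exponent is at most $2^{-d/2+O(\log d)}$.
\end{remark}

\end{document}
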